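# Universal Steiner Trees via Metric Partitioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A universal Steiner tree is a rooted spanning tree of an $n$-point metric space that must be fixed before the terminals are known. Its stretch is the worst-case ratio between the cost of joining the terminals to the root inside the tree and the optimal cost of joining them. The best known bounds on the achievable stretch have been $\Omega(\log n)$ and $O(\log^2 n)$ since 2006.

We show that logarithmic stretch is impossible, and we determine the correct exponent for Euclidean metrics. There are $n$-point Euclidean sets on which every tree has stretch $\Omega(\log^{3/2} n/(\log\log n)^{7/2})$. Conversely, every $n$-point Euclidean set, in any dimension, has a spanning tree of stretch $O(\log^{3/2} n\,(\log\log n)^2)$. The same upper bound holds for universal TSP. Both directions come from counting the blocks of a low-diameter partition that a short path can meet.

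## 1 Introduction

We study two problems in which a solution is chosen before the demand is revealed. In the first, the input is a metric space $X$ of $n$ points and a root $r\in X$. For a spanning tree $T$ of $X$ and a set $S\subseteq X$ containing $r$, let $T(S)$ be the length of the smallest subtree of $T$ containing $S$. Let $\mathrm{opt}(S)$ be the length of a shortest tree in $X$ containing $S$. The *stretch* of $T$ is the maximum of $T(S)/\mathrm{opt}(S)$ over all such $S\ne\{r\}$. Finding a tree of small stretch is the *Universal Steiner Tree* problem (UST).

In the second problem we choose a linear order on $X$. A subset $S$ is served by the closed tour that visits it in this order. The stretch is the largest ratio between the length of this tour and that of a shortest tour of $S$. This is *Universal TSP* (UTSP), which goes back to Platzman and Bartholdi [19].

UST was introduced by Jia, Lin, Noubir, Rajaraman and Sundaram [15]. It models data aggregation in a network whose nodes must fix their next hop without knowing which other nodes are active. They obtained stretch $O(\log^4 n/\log\log n)$, and a lower bound of $\Omega(\log n)$ follows from the online Steiner tree problem [14, 15]. Gupta, Hajiaghayi and Räcke [12] improved the upper bound to $O(\log^2 n)$ for both UST and UTSP. When the tree must be a subgraph of a given graph, Busch et al. [6] achieve $O(\log^7 n)$. For UTSP the known lower bound is also $\Omega(\log n)$ [11, 5].

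More is known in low dimension. In $\mathbb R^d$ with $d$ fixed, stretch $O(\log n)$ is achievable [15], and Filtser [10] obtained $\mathrm{poly}(d)\log n$ with a roughly cubic dependence on $d$. To our knowledge, nothing better than $O(\log^2 n)$ was known for Euclidean sets of unrestricted dimension, and no superlogarithmic lower bound was known in any metric or graph.

If the tree is random and $S$ is chosen independently of it, the optimal expected stretch is $\Theta(\log n)$ [9, 5]. This leads to the question we address. Can a single tree achieve $O(\log n)$ for all terminal sets at once?

### 1.1 Our Results and Techniques

The answer is no, even for Euclidean metrics. We prove the following.

* Some $n$-point Euclidean sets force UST stretch $\Omega(\log^{3/2}n/(\log\log n)^{7/2})$ (Theorem 13).
* Every $n$-point subset of $\mathbb R^d$ admits stretch $O(\sqrt d\,\log(2d)\log n\log\log n)$ for UST and UTSP. In any dimension, stretch $O(\log^{3/2}n\,(\log\log n)^2)$ is achievable (Theorems 8 and 9).

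Thus the worst-case stretch of Euclidean UST is $(\log n)^{3/2+o(1)}$. The upper bounds are existence statements, and we do not analyze running time.

We take a point of view from the work of Bandyapadhyay and Varadarajan [3] on clustering. They observed that the price of recursing on a random partition is the *number of blocks* that a small set meets, rather than the probability that the set is cut. They bounded this number for a ball-carving scheme in the style of Bartal [4], by showing that a block which touches a small ball usually takes all that remains of it. We count the same quantity for short paths, with the added difficulty that the path is chosen after the partition.

For the upper bound, we run several independent carvings on a net and record the blocks of each net point as a vector in $\ell_2$. We then extend this map to all points by Kirszbraun's theorem. Along a short curve in $\ell_2$ only a few coordinates can ever become large, so every short path meets few blocks. We borrow Euclidean ball carving from Charikar et al. [7] and correlated sampling from Kleinberg and Tardos [18]. Our use of the local lemma and of local growth rates follows [13, 1, 9].

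For the lower bound we reverse the argument. Lebesgue's covering theorem gives a location where about $d$ blocks meet. We need about $\sqrt d$ such locations, close together and with different blocks. If they do not exist, we construct a map of the unit ball that moves no point far but has a tiny Jacobian, which is impossible. Topological arguments of a different kind were used for universal orders by Erschler and Mitrofanov [8].

Section 2 gives the partitioning scheme. Sections 3 and 4 apply it to UST and UTSP, and Section 5 proves the lower bound.

## 2 The Partitioning Scheme

Let $X\subset\mathbb R^d$ have $n\ge4$ points. We write $|x-y|$ for Euclidean distance, $B(x,\rho)$ for a closed ball of $\mathbb R^d$, and $a_+=\max(a,0)$. An unmarked norm $\|\cdot\|$ is the $\ell_2$ norm, and $\log$ has base 2. A *path* in $X$ is a sequence of points, and its length is the sum of the consecutive distances.

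We want nested partitions of $X$ in which every short path meets few blocks. The following tool is used both here and in Section 5.

**Lemma 1 (Extension Lemma).** *Let $V$ be a finite set, and give each $v\in V$ a site $c(v)\in\mathbb R^d$. Let $a$ be a $\Lambda$-Lipschitz map from $N\subset\mathbb R^d$ to the unit ball of $\ell_2(V)$, with $a_v(z)=0$ whenever $|z-c(v)|>R$. Then $a$ extends to a $(\Lambda+1/R)$-Lipschitz map from $\mathbb R^d$ to the unit ball, with $a_v(x)=0$ whenever $|x-c(v)|\ge 2R$.*

*Proof.* Kirszbraun's theorem [17] states that a Lipschitz map from a subset of one Hilbert space into another extends to the whole space with the same constant. Take such an extension and compose it with the nearest-point projection onto the unit ball, which is 1-Lipschitz. Then multiply coordinate $v$ by $\min\{1,(2-|x-c(v)|/R)_+\}$. These multipliers lie in $[0,1]$, are $1/R$-Lipschitz, and do not change the map on $N$. ∎

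### 2.1 Parameters and Invariants

Let $J=O(\log\log n)$ be the number of powers of two in $[1,2+2\log n]$. We call these powers *classes*. We make no attempt to optimize constants, and set
$$\eta=2^{-20},\quad C_0=2/\eta^2,\quad \Gamma=2^{280},\quad H=36J,\quad K=16\Gamma H,$$
$$\Delta_i=\mathrm{diam}(X)\,K^{-i},\qquad s_i=\frac{\eta\Delta_i}{4\sqrt d}.$$
Note that $K=O(\log\log n)$. For $x\in X$ and $i\ge1$, define the local growth
$$g_i(x)=1+\log\frac{|X\cap B(x,9\Delta_i)|}{|X\cap B(x,s_i/2)|}.$$
Let $M_0(x)=1$, and let $M_i(x)$ be the smallest power of two that is at least $\max\{g_i(x),M_{i-1}(x)/2\}$. By induction, $M_i(x)$ is a class and
$$M_i(x)\le 2\sum_{j=1}^i2^{j-i}g_j(x)\qquad(i\ge1).\tag{1}$$

We construct finite sets $V_0,V_1,\dots$ of *nodes*. Each node has a site in $\mathbb R^d$, and each node of $V_i$ with $i\ge1$ has a parent in $V_{i-1}$. Every $x\in X$ receives a probability vector $\mu_i(x)$ on $V_i$, whose support $L_i(x)$ is its *list*. We maintain three invariants.

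1. Every node of $L_i(x)$ has its site within $2\Delta_i$ of $x$. If $i\ge 1$, its parent lies in $L_{i-1}(x)$.
2. $\|\mu_i(x)-\mu_i(y)\|_1\le H|x-y|/s_i$ for all $x,y\in X$.
3. Every path $x_1,\dots,x_k$ in $X$ of length at most $s_i$ satisfies $\big|\bigcup_jL_i(x_j)\big|\le32C_0\max_jM_i(x_j)$.

At level 0 we use a single node, sited at any point of $X$. Now fix $i\ge1$ and assume the invariants at level $i-1$. Write $\Delta=\Delta_i$, $s=s_i$ and $\mu_x=\mu_{i-1}(x)$.

### 2.2 Probability Distribution

Give $V_{i-1}\times[0,1]\times\mathbb R^d$ the product $\nu$ of counting measure and Lebesgue measures, scaled so that a ball of radius $\Delta$ has volume 1. For $x\in X$ let
$$E_x=\{(p,h,c): h<\mu_x(p),\ |c-x|\le\Delta\},$$
so that $\nu(E_x)=1$.

In a *carving*, triples arrive in time as a Poisson process of intensity $\nu$. An arriving triple takes every unassigned point $x$ whose set $E_x$ contains it, and becomes the *label* of these points. The parent of $(p,h,c)$ is $p$ and its site is $c$. The label of $x$ is uniform in $E_x$, so its parent has distribution $\mu_x$. The label depends only on triples sited in $B(x,\Delta)$.

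**Observation 2.** *Points $x,y\in X$ get different labels with probability at most $\eta|x-y|/s$.*

*Proof.* As in [3], we ask whether the first block to touch the set takes all of it. The first triple in $E_x\cup E_y$ is uniform in that set, which has measure at least 1. It takes both points unless it lies in $E_x\triangle E_y$.

The volume of the unit ball of $\mathbb R^{d-1}$ is at most $\sqrt d$ times that of the unit ball of $\mathbb R^d$. Hence $B(x,\Delta)\setminus B(y,\Delta)$ has scaled volume at most $\sqrt d\,|x-y|/\Delta$. By Invariant 2,
$$\nu(E_x\triangle E_y)\le\|\mu_x-\mu_y\|_1+\frac{2\sqrt d\,|x-y|}{\Delta}\le\Big(\frac HK+\frac\eta2\Big)\frac{|x-y|}{s}\le\frac{\eta|x-y|}s.\qquad∎$$

For a class $M$, let $X_M=\{x\in X:M_i(x)\le M\}$. Let $N_M$ be a maximal subset of $X_M$ with pairwise distances greater than $s$.

**Lemma 3.** *For each class $M$ there are $m=C_0M$ carvings with the following properties.*

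*(a) Any $z,z'\in N_M$ get different labels in at most a $2\eta|z-z'|/s$ fraction of the carvings.*

*(b) If $z\in N_M$ and $D\subseteq L_{i-1}(z)$ has $\mu_z(D)\le1/\Gamma$, then the label of $z$ has its parent in $D$ in at most $m/4$ carvings.*

*Proof.* Fix $z\in N_M$. If $z'\in N_M$ is within $4\Delta$ of $z$, then
$$B(z',s/2)\subseteq B(z,5\Delta)\subseteq B(z',9\Delta).$$
Since $g_i(z')\le M$, the first ball contains at least a $2^{-M}$ fraction of $X\cap B(z,5\Delta)$. The balls $B(z',s/2)$ are disjoint, so there are at most $2^M$ such points $z'$, including $z$.

Take $m$ independent carvings. Let $\mathcal E_z$ be the event that (a) fails for a pair containing $z$, or that (b) fails at $z$.

Property (a) can fail only when $s<|z-z'|\le s/\eta$, and $s/\eta\le\Delta$. For such a pair, failure means that the fraction exceeds its mean by at least $\eta$. By Hoeffding's inequality, this has probability at most $e^{-2\eta^2m}=e^{-4M}$.

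For (b), Invariant 3 gives $|L_{i-1}(z)|\le32C_0M_{i-1}(z)\le64m$. A fixed set $D$ fails with probability at most $2^m\Gamma^{-m/4}$. Therefore
$$\Pr[\mathcal E_z]\le2^Me^{-4M}+2^{65m}\Gamma^{-m/4}\le2^{-M}/4 .$$

The event $\mathcal E_z$ depends only on triples sited in $B(z,2\Delta)$. It is thus mutually independent of the events $\mathcal E_{z'}$ with $|z-z'|>4\Delta$. The Lovász Local Lemma [2] states that events of probability at most $p$, each mutually independent of all but $q-1$ of the others, can be avoided simultaneously if $epq\le1$. It applies with $q=2^M$. ∎

### 2.3 Partitioning Algorithm

The following procedure builds level $i$. An empty $X_M$ contributes no nodes, and we take the distance to it to be infinite.

> **Algorithm 1: REFINE$(i)$**
>
> For each class $M$ with $X_M\neq\emptyset$, let $m=C_0M$ and perform steps 1–4.
>
> 1. Take the carvings of Lemma 3. For each carving, add to $V_i$ one new node for every label that it gives to a point of $N_M$. The node inherits the label's parent and site.
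> 2. For $z\in N_M$, let $a^M(z)$ equal $m^{-1/2}$ on the $m$ nodes of $z$ and 0 elsewhere. Extend $a^M$ by Lemma 1 with $R=\Delta$, using the nodes of this class as coordinates.
> 3. Set $w^M_v(x)=\big(2a^M_v(x)-m^{-1/2}\big)_+^2$.
> 4. For each $x\in X$ and $p\in V_{i-1}$, if the entries of $w^M(x)$ on the children of $p$ sum to more than $\Gamma\mu_x(p)$, scale them down to that sum. Call the result $\tilde w^M(x)$.
>
> Then combine the classes.
>
> 5. Let $\chi_M(x)=(1-\mathrm{dist}(x,X_M)/s)_+$ and $\chi_{1/2}=0$. Put $\theta_M=\chi_M-\chi_{M/2}$.
> 6. Let $f(x)=\sum_M\theta_M(x)\tilde w^M(x)$, and return $\mu_i(x)=f(x)/\|f(x)\|_1$.

**Lemma 4.** *For each class $M$ with $X_M\neq\emptyset$, the map $a^M$ is $3\sqrt\eta/s$-Lipschitz. For $x,y\in X$ we have $\|\tilde w^M(x)\|_1\le4$ and*
$$\|\tilde w^M(x)-\tilde w^M(y)\|_1\le|x-y|/(8s).$$
*If $x$ is within $2s$ of $N_M$, then $\|\tilde w^M(x)\|_1\ge1/2$.*

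*Proof.* We drop the superscript. For distinct $z,z'\in N_M$, Lemma 3(a) gives
$$\|a(z)-a(z')\|^2\le4\eta|z-z'|/s\le4\eta|z-z'|^2/s^2.$$
So the extension has Lipschitz constant at most $2\sqrt\eta/s+1/\Delta\le3\sqrt\eta/s$.

Put $b_v=(2a_v-m^{-1/2})_+$. Then $\|b(x)\|\le2$, which gives $\|\tilde w(x)\|_1\le\|w(x)\|_1\le4$. By Cauchy–Schwarz,
$$\|w(x)-w(y)\|_1\le\|b(x)+b(y)\|\,\|b(x)-b(y)\|\le8\|a(x)-a(y)\|.$$
For each parent, step 4 is the radial retraction onto an $\ell_1$ ball. This retraction is 2-Lipschitz in the vector and 1-Lipschitz in the radius. Summing over parents,
$$\|\tilde w(x)-\tilde w(y)\|_1\le16\|a(x)-a(y)\|+\Gamma\|\mu_x-\mu_y\|_1\le\Big(48\sqrt\eta+\frac{\Gamma H}K\Big)\frac{|x-y|}s\le\frac{|x-y|}{8s}.$$

At $z\in N_M$, the vector $w(z)$ is the uniform distribution on the $m$ nodes of $z$. Let $D\subseteq L_{i-1}(z)$ be the set of parents whose children are scaled down. Then $\Gamma\mu_z(D)\le1$, so by Lemma 3(b) these children carry mass at most $1/4$. Hence $\|\tilde w(z)\|_1\ge3/4$. Moving a distance $2s$ loses at most another $1/4$. ∎

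**Lemma 5 (Partitioning Lemma).** *REFINE$(i)$ is well defined and establishes the three invariants at level $i$.*

*Proof.* The sets $X_M$ increase with $M$, and the last one is $X$. So the $\theta_M(x)$ are nonnegative and sum to 1.

Suppose $\theta_M(x)>0$. Then $x$ is within $s$ of $X_M$, and hence within $2s$ of $N_M$. Also $M\le M_i(x)$, since otherwise $\chi_{M/2}(x)=\chi_M(x)=1$. Lemma 4 now gives $\|f(x)\|_1\ge1/2$, so $\mu_i(x)$ is defined.

Invariant 1 follows from the support condition of Lemma 1 and from step 4.

Each $\theta_M$ is $2/s$-Lipschitz, so Lemma 4 gives $\|f(x)-f(y)\|_1\le(8J+1/8)|x-y|/s$. Normalizing vectors of norm at least $1/2$ multiplies distances by at most 4. This proves Invariant 2.

For Invariant 3, fix a class $M$ and put $\alpha_v=\max_j|a^M_v(x_j)|$. By the triangle inequality,
$$\|\alpha\|\le\|a^M(x_1)\|+\sum_j\|a^M(x_{j+1})-a^M(x_j)\|\le1+3\sqrt\eta\le2.$$
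A node of this class in some $L_i(x_j)$ has $\alpha_v>1/(2\sqrt m)$. There are therefore at most $16m=16C_0M$ such nodes. Only classes $M\le\max_jM_i(x_j)$ occur, and summing over them gives the bound. ∎

Stop at a level $I$ where $4\Delta_I$ is less than the minimum interpoint distance. Each $x$ picks any node of $L_I(x)$. By Invariant 1, the level-$i$ ancestor of this node lies in $L_i(x)$. Group the points by this ancestor to obtain a partition $\mathcal P_i$. We have proved the following.

**Theorem 6.** *There are partitions $\mathcal P_0=\{X\},\mathcal P_1,\dots,\mathcal P_I$ of $X$, each refining the previous one and ending in singletons, such that:*

1. *Every block of $\mathcal P_i$ has diameter at most $4\Delta_i$.*
2. *Every path $x_1,\dots,x_k$ in $X$ of length at most $s_i$ meets at most $32C_0\max_jM_i(x_j)$ blocks of $\mathcal P_i$.*

## 3 Algorithm for UST

We first add up the guarantees of Theorem 6 over the levels, and then turn the partitions into a tree.

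### 3.1 A Structure Lemma

Fix $S\subseteq X$ with $|S|\ge2$. Let $\kappa_i$ be the number of blocks of $\mathcal P_i$ that meet $S$. Let $i_0<I$ be the largest index with $\Delta_{i_0}\ge\mathrm{diam}(S)$. Put $D_{i_0}=\Delta_{i_0}$ and $D_i=\Delta_{i-1}$ for $i>i_0$, and define
$$\Phi(S)=\sum_{i=i_0}^ID_i\kappa_i .$$

**Lemma 7.** *If a polygonal curve $\gamma$ of length $\ell$ passes through all of $S$, then $\Phi(S)=O(K\sqrt d\,\log(2d)\log n)\cdot\ell$.*

*Proof.* We have $\Delta_{i_0+1}<\ell$, so $\sum_iD_i\le3K\ell$. As $\kappa_i\le n$, the levels $i\ge i_0+2+\lceil\log n\rceil$ contribute at most $2\ell$. Let $W$ be the set of the remaining $O(\log n)$ levels.

For $y\in\mathbb R^d$, put $n(y,\rho)=\max\{1,|X\cap B(y,\rho)|\}$ and
$$G_j(y)=\log\frac{n(y,10\Delta_j)}{n(y,s_j/4)},\qquad F_i(y)=4+2\sum_{j=1}^i2^{j-i}G_j(y).$$
If $x\in X$ and $|x-y|\le s_i/4$, then $g_j(x)\le1+G_j(y)$ for all $1\le j\le i$, by inclusion of the balls. So (1) gives $M_i(x)\le F_i(y)$.

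Choose $q=O(\log 2d)$ with $K^q\ge160\sqrt d/\eta$. Then $10\Delta_{j+q}\le s_j/4$, and therefore
$$G_j(y)\le\log n(y,10\Delta_j)-\log n(y,10\Delta_{j+q}).$$
This telescopes to $\sum_jG_j(y)\le q\log n$. Hence, for every $y$,
$$\sum_{i\in W}F_i(y)=O(q\log n).\tag{2}$$

For $i\in W$, cut $\gamma$ into arcs of length $s_i/4$ and at most one shorter arc. Apply Theorem 6 to the points of $S$ on each arc. The shorter arc meets $O(\log n)$ blocks. A full arc meets at most $32C_0F_i(y)$ blocks, for every point $y$ on that arc. Averaging over $y$ gives
$$\kappa_i\le O(\log n)+\frac{128C_0}{s_i}\int_\gamma F_i .$$
Multiply by $D_i$ and sum over $W$. The first terms add up to $O(K\ell\log n)$. Since $D_i/s_i\le4K\sqrt d/\eta$, (2) bounds the second terms by $O(K\sqrt d\,q\,\ell\log n)$. ∎

### 3.2 The Algorithm

> **Algorithm 2: UNIVERSAL-TREE$(X,r)$**
>
> 1. Take the partitions of Theorem 6.
> 2. Choose a *leader* in every block, from level 0 down. The leader of $X$ is $r$. A leader also leads the next-level block containing it. Other leaders are arbitrary.
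> 3. Let $i(x)$ be the smallest level at which $x$ is a leader.
> 4. For $x\ne r$, the parent of $x$ is $r$ if $|x-r|\le5\Delta_{i(x)}$. Otherwise it is the leader of the block of $\mathcal P_{i(x)-1}$ containing $x$.

The value $i(\cdot)$ strictly decreases from a point to its parent, so the output $T$ is a spanning tree of $X$.

### 3.3 Approximation Guarantee

Let $S\ni r$, and follow the path in $T$ from some $y\in S$ to $r$. By induction along this path, each vertex $x$ on it leads the block of $\mathcal P_{i(x)}$ containing $y$.

If $i(x)>i_0$, the edge from $x$ to its parent has length at most $5D_{i(x)}$. Charge it to that block.

Now consider the first vertex $x$ on the path with $i(x)\le i_0$, and suppose $x\neq r$. Either $x=y$, or $x$ was reached as the leader of a block containing $y$ at some level at least $i_0$. In both cases $x$ leads the block of $\mathcal P_{i_0}$ containing $y$. Thus
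$$|x-r|\le4\Delta_{i_0}+\mathrm{diam}(S)\le5\Delta_{i_0}\le5\Delta_{i(x)}.$$
So the parent of $x$ is $r$, and this edge has length at most $5D_{i_0}$. Charge it to that block of $\mathcal P_{i_0}$.

Every charged block meets $S$, and it pays only for the edge above its leader. Hence $T(S)\le5\Phi(S)$. Doubling an optimal tree gives a curve through $S$ of length at most $2\,\mathrm{opt}(S)$, to which Lemma 7 applies.

Finally, every $n$-point Euclidean set embeds in dimension $O(\log n)$ with distortion at most 2 [16]. Such an embedding changes stretch by a factor of at most 2. We obtain:

**Theorem 8.** *For every $n$-point set $X\subset\mathbb R^d$ and every root, there is a spanning tree of stretch $O(\sqrt d\,\log(2d)\log n\log\log n)$. Whatever the dimension, there is one of stretch $O(\log^{3/2}n\,(\log\log n)^2)$.*

## 4 Algorithm for UTSP

Order $X$ so that every block of every $\mathcal P_i$ is an interval. In the induced order on $S$, exactly $\kappa_i-1$ consecutive pairs are separated by $\mathcal P_i$.

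The pairs separated by $\mathcal P_{i_0}$, together with the closing edge of the tour, cost at most $\kappa_{i_0}\mathrm{diam}(S)\le\kappa_{i_0}D_{i_0}$. A pair first separated at level $i>i_0$ lies in one block of $\mathcal P_{i-1}$, so it costs at most $4D_i$. The tour therefore has length at most $4\Phi(S)$. Applying Lemma 7 to an optimal tour, and reducing the dimension as before, gives:

**Theorem 9.** *Every $n$-point set $X\subset\mathbb R^d$ has an order of stretch $O(\sqrt d\,\log(2d)\log n\log\log n)$. Whatever the dimension, it has one of stretch $O(\log^{3/2}n\,(\log\log n)^2)$.*

## 5 Lower Bound

We now show that the exponent $3/2$ in Theorem 8 cannot be reduced. Let $d$ be sufficiently large, let $Q$ be the closed unit ball of $\mathbb R^d$, and put
$$\delta=d^{-2},\quad \lambda=10^{-6}\sqrt d,\quad\rho=\frac{3\ln d}{\lambda},\quad k=\lceil1/\rho\rceil,\quad t=\Big\lfloor\frac d{4\log d}\Big\rfloor .$$
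Then $kt=\Theta(d^{3/2}/\log^2d)$. We may assume that $kt\le d^2$, $\lambda\ge1$ and $\rho+3\delta\le1/10$.

Let $X\subset Q$ be a finite set that is *$\delta$-dense*, meaning that every point of $Q$ is within $\delta$ of $X$. Let $\mathcal P$ be any partition of $X$ into blocks of diameter at most $1/10$. Fix a point $p_C$ in each block $C$. For $z\in Q$, define
$$\mathcal N(z)=\{C\in\mathcal P:\mathrm{dist}(z,C)\le3\delta\}.$$
Call $z$ *crowded* if $|\mathcal N(z)|\ge t$, and let $Z$ be the set of crowded points. We will refute the following hypothesis.

> $(\ast)$ For all $x\in Q$ and all $z_1,\dots,z_k\in Q\cap B(x,\rho)$, not necessarily distinct, we have $\big|\bigcup_j\mathcal N(z_j)\big|<kt$.

The first step uses an exponential weight, truncated where its tail is negligible. It resembles the truncated geometric radii of [3]: a small shift changes it by a small factor, up to a tiny additive term.

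**Lemma 10.** *If $(\ast)$ holds, there is a $600\lambda$-Lipschitz map $v$ from $Q$ to the unit ball of $\ell_2(\mathcal P)$ such that $\|v(x)\|=1$ for $x\in Z$, and $v_C(x)=0$ whenever $|x-p_C|\ge1/2$.*

*Proof.* If $Z$ is empty, take $v=0$. Otherwise, for each $x\in Z$, take a maximal pairwise disjoint family among the sets $\mathcal N(z)$ with $z\in Z\cap B(x,\rho)$. Let $U_x$ be its union. By $(\ast)$, the family has fewer than $k$ members and $|U_x|\le d^2$. By maximality, $U_x$ meets $\mathcal N(z)$ for every $z\in Z\cap B(x,\rho)$.

Let $h(\xi)=(e^{-\lambda\xi}-d^{-3})_+$, which vanishes for $\xi\ge\rho$. For $x\in Z$, define
$$\mathcal K(x)=\Big\{u\in\mathbb R_{\ge0}^{\mathcal P}:\ \sum_{C\in\mathcal N(z)}u_C\ge h(|x-z|)\ \text{ for all }z\in Z\Big\}.$$
This closed convex set contains the indicator vector $\mathbf 1_{U_x}$. Let $u(x)$ be its point of least norm.

The constraint for $z=x$, together with $|\mathcal N(x)|\le d^2$, gives $\|u(x)\|\ge1/(2d)$. By minimality, $u(x)$ is supported on blocks that occur in a constraint with positive right side. These blocks satisfy $|x-p_C|\le\rho+3\delta+1/10\le1/4$. Put $\hat u(x)=u(x)/\|u(x)\|$.

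**Claim.** *For $x,y\in Z$, we have $\|\hat u(x)-\hat u(y)\|\le9\sqrt{\lambda|x-y|}$.*

Let $\varepsilon=\lambda|x-y|$. The claim is trivial if $\varepsilon>1$, so assume $\varepsilon\le1$. By symmetry, assume $\|u(x)\|\le\|u(y)\|$. For $z\in Z\cap B(y,\rho)$ we have
$$h(|y-z|)\le e^\varepsilon h(|x-z|)+(e^\varepsilon-1)d^{-3}.$$
It follows that
$$u'=e^\varepsilon u(x)+(e^\varepsilon-1)d^{-3}\mathbf 1_{U_y}\in\mathcal K(y).$$
Since $e^\varepsilon-1\le2\varepsilon$ and $d^{-3}\|\mathbf 1_{U_y}\|\le d^{-2}\le\|u(x)\|$, we get $\|u'-u(x)\|\le4\varepsilon\|u(x)\|$. As $u(y)$ is the least-norm point of a convex set containing $u'$,
$$\|u'-u(y)\|^2\le\|u'\|^2-\|u(y)\|^2\le\big((1+4\varepsilon)^2-1\big)\|u(x)\|^2\le24\varepsilon\|u(x)\|^2 .$$
Thus $\|u(x)-u(y)\|\le9\sqrt\varepsilon\,\|u(x)\|$. Dividing both vectors by $\|u(x)\|$ and projecting onto the unit ball proves the claim.

Let $N$ be a maximal subset of $Z$ with pairwise distances at least $1/(900\lambda)$. By the claim, $\hat u$ is $270\lambda$-Lipschitz on $N$. Apply Lemma 1 to $\hat u|_N$ with sites $p_C$ and $R=1/4$. This gives a $300\lambda$-Lipschitz map $a$ with the required supports.

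Every $x\in Z$ is within $1/(900\lambda)$ of $N$, so $\|a(x)\|\ge2/3$. Let $v$ be the projection of $2a$ onto the unit ball. ∎

**Lemma 11.** *Hypothesis $(\ast)$ is false.*

*Proof.* Suppose it holds, and take $v$ from Lemma 10. Put $b_C(x)=(2\delta-\mathrm{dist}(x,C))_+$. Since $X$ is $\delta$-dense, $\sum_Cb_C\ge\delta$ on $Q$. Define Lipschitz maps $\psi,\varphi:Q\to Q$ by
$$\psi(x)=\frac{\sum_Cb_C(x)\,p_C}{\sum_Cb_C(x)},\qquad\varphi(x)=\sum_Cv_C(x)^2p_C+\big(1-\|v(x)\|^2\big)\psi(x).$$

The point $\varphi(x)$ is a convex combination of points within $1/2$ of $x$, so $|\varphi(x)-x|\le1/2$. For $|y|\le1/2$, the map $x\mapsto y+x-\varphi(x)$ therefore sends $Q$ to itself. By Brouwer's theorem it has a fixed point, which means that $y\in\varphi(Q)$. The area formula for Lipschitz maps now gives
$$\int_Q|\det D\varphi|\ \ge\ \mathrm{vol}\,\varphi(Q)\ \ge\ 2^{-d}\,\mathrm{vol}\,Q.\tag{3}$$

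By Rademacher's theorem, all the functions $v_C$ and $b_C$ are differentiable at almost every $x\in Q$. At such a point, $D\varphi=E+F$, where
$$E=\sum_C2v_C\,(p_C-\psi)\,\nabla v_C^{\top},\qquad F=(1-\|v\|^2)\,\frac{\sum_C(p_C-\psi)\nabla b_C^{\top}}{\sum_Cb_C}.$$

The matrix $E$ has small Frobenius norm. It is the product of the matrix with columns $2v_C(p_C-\psi)$ and the matrix $Dv$. The former has Frobenius norm at most 4, and the latter has operator norm at most $600\lambda$. Hence
$$\|E\|_{\mathrm{Fr}}\le2400\lambda\le\sqrt d/100 .$$

The matrix $F$ has small rank. If $x$ is crowded, then $F=0$. Otherwise only the fewer than $t$ blocks of $\mathcal N(x)$ contribute, because every other $b_C$ vanishes near $x$. In both cases $F$ has rank at most $t$ and operator norm at most $2t/\delta\le2d^3$.

Choose an orthonormal basis whose first $d-t$ vectors lie in the kernel of $F$. The squared lengths of their images under $D\varphi$ sum to at most $\|E\|_{\mathrm{Fr}}^2$. Each of the other $t$ images has length at most $d^4$. By Hadamard's inequality, the AM–GM inequality and $t\le d/2$,
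$$|\det D\varphi|\le d^{4t}\Big(\frac{\|E\|_{\mathrm{Fr}}^2}{d-t}\Big)^{(d-t)/2}\le2^d\,(2^{-12})^{d/4}=4^{-d}.$$
This contradicts (3). ∎

**Corollary 12.** *Some path in $X$ of length at most 10 meets $kt$ blocks of $\mathcal P$.*

*Proof.* Take $z_1,\dots,z_k$ violating $(\ast)$. Choose $kt$ points from distinct blocks, each within $3\delta$ of some $z_j$, and visit them in order of $j$. The length is at most $2\rho k+6\delta kt\le10$. ∎

**Theorem 13.** *For every sufficiently large $n$, there is an $n$-point Euclidean set on which every spanning tree, with any root, has stretch*
$$\Omega\!\left(\frac{\log^{3/2}n}{(\log\log n)^{7/2}}\right).$$

*Proof.* Let $d$ be the largest integer with $(3d^2)^d\le n$, so that $d=\Theta(\log n/\log\log n)$. A maximal $\delta$-separated subset of $Q$ is $\delta$-dense and has at most $(1+2/\delta)^d\le n$ points. Add arbitrary points of $Q$ to obtain a set $X$ of size $n$.

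Let $T$ be a spanning tree with root $r$. View its edges as intervals, and let the depth of a point be its distance from $r$ in $T$. We cut $T$ into layers of width $\omega=1/40$ in the standard way.

The points of $X$ of depth less than $\omega$ form one block. If $x\in X$ has depth in $[j\omega,(j+1)\omega)$ with $j\ge1$, its *anchor* is the point of depth $(j-1)\omega$ on its path to $r$. Its *segment* is the part of that path between depths $(j-1)\omega$ and $j\omega$. Points with the same anchor form a block.

Every block has diameter at most $4\omega=1/10$ in $T$, and hence also in $\mathbb R^d$. Points with different anchors have segments with disjoint interiors. Indeed, the two segments either lie in different layers or descend from distinct points of equal depth.

Let $S$ consist of $r$ and the path given by Corollary 12. Then $\mathrm{opt}(S)\le12$, while $T(S)\ge(kt-1)/40$. The stretch is therefore $\Omega(d^{3/2}/\log^2d)$, which is the claimed bound. ∎

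The proof uses only the fact that distances in $T$ are at least the Euclidean distances. So the bound also holds for trees that use additional vertices outside $X$.

## 6 Conclusions

We have determined the worst-case stretch of Euclidean universal Steiner trees up to a power of $\log\log n$. The lower bound applies in particular to general metrics and to the graph version of UST. It separates a single tree from a random tree, for which $O(\log n)$ is achievable.

Two questions remain open. For general metrics the exponent lies between $3/2$ and $2$. Our upper bound does not extend to them, because it uses Euclidean geometry both in the carving and in Kirszbraun's theorem. For UTSP we have improved only the upper bound, and we do not know whether logarithmic stretch is possible.
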